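\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\un}{{\mathbb I}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\ffi}{\varphi}
\newcommand{\Hb}{\overline{H}^{\,\tau}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\offdiag}{Offdiag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Elementary Analysis of the Steady State\\ of Quantum Reset Models}
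\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the Lindbladian of a tri-partite Quantum Reset Model, whose
outer subsystems are stochastically reset and whose three parts interact with
coupling constant $g$. Haack and Joye showed that, for a generic weak coupling,
the steady state is unique and is the sum of a geometric series in $g$. We give a
short, self-contained proof of their theorem. For $g\neq0$, every $\rho$ in the
kernel of the Lindbladian satisfies the exact identity
$(\un-g\cR)\rho=\tr(\rho)\rho_0$, where the map $\cR$ and the state $\rho_0$ do
not depend on $g$. Uniqueness, analyticity and the recursion for the coefficients
all follow from this identity, with no analytic perturbation theory and no
induction on the order. The argument holds under weaker spectral assumptions, and
it locates all real couplings at which uniqueness fails.
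\end{abstract}

\tableofcontents

\section{Introduction}

A small quantum system in contact with several environments usually settles in a
state that is out of equilibrium, and for which there is no general formula. In
the Markovian regime, finding this state means finding the kernel of a Lindblad
generator \cite{GKS,L}. Quantum Reset Models (QRM) form a class of generators for
which the problem is tractable: each environment replaces the state of a subsystem
by a prescribed one, at a constant rate. They are used to describe small thermal
machines \cite{LPS,Brask}. Their spectrum is analysed in \cite{Rose} when the
whole system is reset, and related channels in discrete time are studied in
\cite{AJ}.

When only a part of the system is reset, the problem is degenerate. Haack and Joye
\cite{HJ} consider a chain $A-C-B$ with resets on $A$ and $B$, and an interaction
of strength $g$. For $g=0$ there are many invariant states. The main result of
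\cite{HJ}, made up of its Theorems 4.3, 5.2 and 5.4, says that for a generic
interaction and small $g\neq0$ only one survives, and that it equals
$(\un-g\cR)^{-1}\rho_0$ for an explicit linear map $\cR$. This result underlies
the study of entropy production of such chains in \cite{HJ2}. Its proof, the only
one we are aware of, has two parts. Uniqueness comes from two successive
reductions in Kato's analytic perturbation theory \cite{K}, which follow to second
order all the eigenvalues that emerge from zero. The state is then built by
induction from the infinite hierarchy of equations for its Taylor coefficients,
where each coefficient is fixed only by the solvability of later equations. This
construction is done separately according to whether the Hamiltonian of $C$
vanishes or not.

Our purpose is to replace both parts by one computation at fixed $g$. We apply
three maps independent of $g$ to the stationarity equation. One of them returns
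the unknown $\rho$, up to an element of the unperturbed kernel. The other two give
constraints from which $g$ drops out. Substitution then leads to
\[
(\un-g\cR)\rho=\tr(\rho)\,\rho_0 .
\]
Thus an element of the kernel is determined by its trace, which is uniqueness, and
it is given by a Neumann series, which is the expansion. No eigenvalue is
followed, no series is postulated and no cases are distinguished. Besides linear
algebra, we only use the Lie product formula and the compactness of the set of
states.

The model, the objects $\Hb$ and $\Phi_D$ below, assumption {\bf Coup} and the
form of the answer are taken from \cite{HJ}. The method has classical roots as
well. Extracting the constraints hidden in a singular linear system is the idea of
Luenberger's shuffle algorithm \cite{Lu}. Geometric series for the stationary laws
of singularly perturbed Markov chains go back to Schweitzer \cite{S}, see also
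\cite{HR}. Expansions of perturbed null spaces are developed in \cite{AH} for
general matrices and in \cite{BNN} for Lindbladians. Splitting an equation along
the unperturbed kernel is also the first step of the Schur complement, or
Brillouin--Wigner, method, which is applied to Lindbladians in
\cite[Appendix C]{AKPT}. That method inverts blocks which depend on $g$, and
produces effective generators that must in turn be expanded. Here nothing that
depends on $g$ is inverted before the last step, so all equations remain affine in
$g$ and hold without any smallness condition.

Section \ref{sec:frame} sets up the model and Section \ref{sec:free} gives the one
fact we need about the uncoupled generator. The assumptions and the constraints
they impose on the kernel are in Section \ref{sec:coupled}, and the theorem is
proved in Section \ref{sec:state}. We end with two complements that the proof does
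not use: a description of the couplings at which uniqueness fails, and an example.
The estimates of \cite{HJ} on the large time dynamics are a separate matter, which
we do not address. Statements of \cite{HJ} are quoted from its arXiv version.

\section{Mathematical setting}\label{sec:frame}

Let $\cH=\cH_A\otimes\cH_C\otimes\cH_B$ be a product of finite dimensional Hilbert
spaces. A state is a non negative operator of trace one. We are given states
$\tau_A,\tau_B$ on $\cH_A,\cH_B$, rates $\gamma_A,\gamma_B>0$, a self-adjoint
interaction $H\in\cB(\cH)$, and self-adjoint operators $H_A,H_C,H_B$ on the three
factors such that
\[
[H_A,\tau_A]=0,\qquad [H_B,\tau_B]=0 .
\]
We write $H_0=H_A+H_C+H_B$, omitting identity factors, and denote partial traces
by $\tr_A$, $\tr_B$ and $\tr_{AB}$. The resets are the maps
\[
\cE_A\rho=\tau_A\otimes\tr_A\rho,\qquad \cE_B\rho=\tr_B\rho\otimes\tau_B .
\]
They are commuting projectors on $\cB(\cH)$ that preserve positivity and the
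trace. With the notation
\[
\widehat X=\tau_A\otimes X\otimes\tau_B,\qquad X\in\cB(\cH_C),
\]
their product sends $\rho$ to $\widehat X$ with $X=\tr_{AB}\rho$. For $g\in\C$,
the generator of the QRM is
\begin{equation}\label{model}
\cL_g=\cL_0+gV,\qquad
\cL_0=-i[H_0,\cdot\,]+\gamma_A(\cE_A-\un)+\gamma_B(\cE_B-\un),\qquad
V=-i[H,\cdot\,].
\end{equation}
The following is standard, and we include the proof for completeness.

\begin{lem}\label{exist}
For all $g\in\C$, the elements of $\Ran\cL_g$ are traceless, so that
$\Ker\cL_g\neq\{0\}$. For $g\in\R$, $\Ker\cL_g$ contains a state.
\end{lem}

\begin{proof}
Each term in (\ref{model}) has traceless range, so $\cL_g$ is not surjective,
hence not injective. For real $g$, the maps $e^{-it[H_0+gH,\cdot\,]}$ and
$e^{t\gamma_\#(\cE_\#-\un)}=e^{-t\gamma_\#}\un+(1-e^{-t\gamma_\#})\cE_\#$, with
$\#\in\{A,B\}$ and $t\geq0$, send states to states. So does $e^{t\cL_g}$, by the
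Lie product formula. If $\rho$ is a state, the averages
$\bar\rho_t=\frac1t\int_0^te^{s\cL_g}\rho\,ds$ are therefore states, and
$\cL_g\bar\rho_t=(e^{t\cL_g}\rho-\rho)/t\to0$ as $t\to\infty$. By compactness they
have a limit point, which is a state in $\Ker\cL_g$.
\end{proof}

\section{The uncoupled tri-partite QRM}\label{sec:free}

Let $\{\ffi_j\}$ be an orthonormal basis of $\cH_C$ with $H_C\ffi_j=e_j\ffi_j$,
where the $e_j$ may coincide. We set
\[
X_{jk}=\bra\ffi_j|X\ffi_k\ket\ \ \mbox{for } X\in\cB(\cH_C),\qquad
u_{jk}=\tau_A\otimes|\ffi_j\ket\bra\ffi_k|\otimes\tau_B .
\]

\begin{lem}\label{free}
The map $\cL_0$ is diagonalisable, and its spectral projector onto $\Ker\cL_0$ is
\begin{equation}\label{defQ}
Q\rho=\sum_{j,k\,:\;e_j=e_k}(\tr_{AB}\rho)_{jk}\,u_{jk}.
\end{equation}
\end{lem}

\begin{proof}
Since $\tr_A[H_A,\rho]=0$ and $[H_A,\tau_A]=0$, both $\cE_A[H_0,\rho]$ and
$[H_0,\cE_A\rho]$ equal $\tau_A\otimes[H_C+H_B,\tr_A\rho]$, and similarly for $B$.
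So the diagonalisable maps $\cE_A$, $\cE_B$, $[H_0,\cdot\,]$ commute and have a
common eigenbasis. On a common eigenvector with eigenvalues $a,b\in\{0,1\}$ and
$\omega\in\R$, the map $\cL_0$ acts as $-i\omega-\gamma_A(1-a)-\gamma_B(1-b)$,
which vanishes exactly when $a=b=1$ and $\omega=0$. Hence $Q\rho$ is the
$\omega=0$ component of $\cE_A\cE_B\rho=\sum_{j,k}(\tr_{AB}\rho)_{jk}u_{jk}$. As
$[H_0,u_{jk}]=(e_j-e_k)u_{jk}$, this is (\ref{defQ}).
\end{proof}

Let $S$ be the inverse of $\cL_0$ on $\Ran(\un-Q)=\Ran\cL_0$, extended by zero on
$\Ran Q$. This is the map written $\cL_0^{-1}$ in \cite{HJ}. It satisfies
\begin{equation}\label{defS}
S\cL_0=\cL_0S=\un-Q .
\end{equation}

\section{The coupled tri-partite QRM}\label{sec:coupled}

\subsection{Generic assumptions}

The average of the interaction over the reset states is the self-adjoint operator
\[
\Hb=\tr_{AB}\big(H\,\widehat{\un_C}\big)=\tr_{AB}\big(\widehat{\un_C}\,H\big)
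\in\cB(\cH_C).
\]
Operators on $\cH_C$ can be taken out of $\tr_{AB}$, so that
\begin{equation}\label{average}
\tr_{AB}[H,\widehat X]=[\Hb,X],\qquad X\in\cB(\cH_C).
\end{equation}
Our first assumption is that $\Hb$ lifts whatever degeneracies $H_C$ has.

\medskip
\noindent{\bf Spec}:\\
The compression of $\Hb$ to each eigenspace of $H_C$ has simple spectrum.

\medskip
\noindent From now on we assume {\bf Spec}, and we choose $\{\ffi_j\}$ so as to
diagonalise these compressions. With $h_j=\Hb_{jj}$, this means
\begin{equation}\label{spec}
j\neq k\ \mbox{ and }\ e_j=e_k\quad\Longrightarrow\quad
\Hb_{jk}=0\ \mbox{ and }\ h_j\neq h_k .
\end{equation}
The diagonal and off-diagonal parts of an operator in this basis are denoted by
$\diag$ and $\offdiag$.

\begin{rem}
{\bf Spec} holds if $H_C$ has simple spectrum, and also if $H_C=0$ and $\Hb$ has
simple spectrum. It thus covers the two cases of \cite{HJ}, whose assumptions
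{\bf Spec}$(H_C)$ and {\bf Spec}$(\Hb)$ require distinct Bohr frequencies in
addition.
\end{rem}

Define two maps on $\cB(\cH)$ by
\begin{equation}\label{defPT}
P\rho=\sum_j(\tr_{AB}\rho)_{jj}\,u_{jj},\qquad
T\rho=\sum_{j\neq k\,:\;e_j=e_k}\frac{i\,(\tr_{AB}\rho)_{jk}}{h_j-h_k}\,u_{jk}.
\end{equation}
The first one is a trace preserving projector.

\begin{lem}\label{algebra}
We have
\[
T\cL_0=P\cL_0=0,\qquad TVQ=QVT=Q-P,\qquad PVQ=QVP=0 .
\]
\end{lem}

\begin{proof}
Note that $T=QTQ$ and $P=QPQ$. The first claim follows, since $Q\cL_0=0$. Next,
let $e_j=e_k$. By (\ref{defQ}), (\ref{average}) and (\ref{spec}),
\[
QVu_{jk}=-i\sum_{l\,:\;e_l=e_j}\big(\Hb_{lj}\,u_{lk}-\Hb_{kl}\,u_{jl}\big)
=-i(h_j-h_k)\,u_{jk}.
\]
So $QVQ$, $T$ and $P$ are diagonal in the basis $\{u_{jk}\}_{e_j=e_k}$ of
$\Ran Q$, and the other claims follow by multiplying their entries.
\end{proof}

The second assumption concerns the map
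\begin{equation}\label{defF}
F=-PVSV,\qquad\mbox{and its restriction}\qquad \Phi_D=F|_{\Ran P}.
\end{equation}
Since $P$ preserves the trace, all values of $F$ are traceless elements of
$\Ran P$. We identify a diagonal operator $X$ on $\cH_C$ with
$\widehat X\in\Ran P$. Then
\[
\Phi_D(X)=\diag\tr_{AB}\big[H,S[H,\tau_A\otimes X\otimes\tau_B]\big],
\]
which is the map of the same name in \cite{HJ}, and we make the same assumption on
it.

\medskip
\noindent{\bf Coup}:\\
$\dim\Ker\Phi_D=1$.

\subsection{Exact constraints on the kernel}

The next statement takes the place of perturbation theory. Set
\begin{equation}\label{defN}
N=(TV-\un)SV .
\end{equation}

\begin{prop}\label{key}
Assume {\bf Spec}. If $g\in\C\setminus\{0\}$ and $\cL_g\rho=0$, then
\begin{equation}\label{constraints}
\rho=P\rho+gN\rho\qquad\mbox{and}\qquad F\rho=0 .
\end{equation}
\end{prop}

\begin{proof}
Apply $S$, $T$ and $P$ to $\cL_0\rho+gV\rho=0$. By (\ref{defS}), Lemma
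\ref{algebra} and $g\neq0$,
\[
\rho=Q\rho-gSV\rho,\qquad TV\rho=0,\qquad PV\rho=0 .
\]
Insert the first equation in the other two. As $TVQ=Q-P$ and $PVQ=0$, they become
\[
Q\rho=P\rho+gTVSV\rho,\qquad gF\rho=0 .
\]
Together with $\rho=Q\rho-gSV\rho$, this is (\ref{constraints}).
\end{proof}

\begin{cor}\label{leading}
Assume {\bf Spec} and {\bf Coup}. Then $\Ker\Phi_D$ is spanned by a state
$\rho_0=\tau_A\otimes\rho_C^{(0)}\otimes\tau_B$, and $\Phi_D$ is a bijection of
the space of traceless elements of $\Ran P$.
\end{cor}

\begin{proof}
By Lemma \ref{exist}, we can pick a state in $\Ker\cL_g$ for each $g=1/n$,
$n\geq1$. Let the state $\rho_0$ be a limit point of this sequence. Passing to the
limit in (\ref{constraints}) gives $\rho_0=P\rho_0$ and $F\rho_0=0$, so $\rho_0$
spans $\Ker\Phi_D$ by {\bf Coup}. Since $\tr\rho_0=1$, the map $\Phi_D$ is
injective on the space of traceless elements of $\Ran P$, and it sends this space
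into itself.
\end{proof}

\section{Construction of the steady state}\label{sec:state}

\subsection{Uniqueness and expansion}

Let $\Phi_D^{-1}$ denote the inverse of the bijection of Corollary \ref{leading}.
It is defined on all values of $F$, so we may set
\begin{equation}\label{defR}
\cR=(\un-\Phi_D^{-1}F)\,N,\qquad
g_0=1/\max\{|\mu|\,:\,\mu\in\sigma(\cR)\}\in(0,\infty].
\end{equation}
The values of $S$, $T$ and $\Phi_D^{-1}$ are traceless, hence so are those of
$\cR$.

\begin{thm}\label{main}
Consider the generator (\ref{model}) under assumptions {\bf Spec} and {\bf Coup},
and let $\rho_0$ be the state that spans $\Ker\Phi_D$.

\smallskip
\noindent a) Let $g\in\C$ satisfy $0<|g|<g_0$ or, more generally, $g\neq0$ and
$1/g\notin\sigma(\cR)$. Then zero is an algebraically simple eigenvalue of
$\cL_g$, and $\Ker\cL_g$ is spanned by the trace one operator
\begin{equation}\label{resolvent}
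\rho_0(g)=(\un-g\cR)^{-1}\rho_0 .
\end{equation}
If $g$ is real, $\rho_0(g)$ is the unique invariant state of $\cL_g$.

\smallskip
\noindent b) For all $g\in\C$ with $|g|<g_0$, we have the convergent expansion
\[
\rho_0(g)=\rho_0+g\rho_1+g^2\rho_2+\cdots,\qquad \rho_j=\cR\rho_{j-1}.
\]
For $j\geq1$, $\rho_j$ is traceless and equals
$R_j+\tau_A\otimes r_C^{(j)}\otimes\tau_B$, where
\begin{align}
R_j&=iS[H,\rho_{j-1}],\label{rec1}\\
\offdiag r_C^{(j)}&=-\tr_{AB}T\big[H,S[H,\rho_{j-1}]\big],\label{rec2}\\
\diag r_C^{(j)}&=-\Phi_D^{-1}\Big(\diag\tr_{AB}
\big[H,S[H,R_j+\tau_A\otimes\offdiag r_C^{(j)}\otimes\tau_B]\big]\Big).
\label{rec3}
\end{align}
\end{thm}

\begin{rem}
i) Part a) contains Theorem 4.3 of \cite{HJ}.

\noindent ii) If $H_C=0$, then
$\tr_{AB}T=i[\Hb,\cdot\,]^{-1}\offdiag\tr_{AB}$, so (\ref{rec2}) reads
\[
\offdiag r_C^{(j)}=-i[\Hb,\cdot\,]^{-1}
\Big(\offdiag\tr_{AB}\big[H,S[H,\rho_{j-1}]\big]\Big),
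\]
and we obtain Theorem 5.2 of \cite{HJ}. If $H_C$ has simple spectrum, then $T=0$,
so $r_C^{(j)}$ is diagonal, and we obtain Theorem 5.4 of \cite{HJ}.

\noindent iii) Three misprints in \cite{HJ} matter for this comparison. The right
side of (\ref{rec3}) appears with an extra factor $i$ in Theorem 5.2, and with the
opposite sign in Theorem 5.4. In both cases the solvability condition imposed in
\cite{HJ} amounts to $F\rho_j=0$, which gives (\ref{rec3}). Also, Theorem 5.4
names {\bf Spec}$(\Hb)$, whereas its derivation rests on {\bf Spec}$(H_C)$.

\noindent iv) By a), the spectral projector of $\cL_g$ onto its kernel is
$\rho\mapsto\tr(\rho)\rho_0(g)$. It is a rational function of $g$, regular at
$g=0$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g\neq0$ and $\cL_g\rho=0$. The operator $P\rho-\tr(\rho)\rho_0$ is a
traceless element of $\Ran P$. By (\ref{constraints}), its image under $\Phi_D$ is
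$FP\rho=-gFN\rho$. Hence $P\rho=\tr(\rho)\rho_0-g\Phi_D^{-1}FN\rho$. Inserting
this in $\rho=P\rho+gN\rho$, we get
\begin{equation}\label{identity}
(\un-g\cR)\rho=\tr(\rho)\,\rho_0\qquad
\mbox{for all } g\neq0 \mbox{ and all } \rho\in\Ker\cL_g .
\end{equation}

If $1/g\notin\sigma(\cR)$, this says that $\rho=\tr(\rho)\rho_0(g)$ for every
$\rho\in\Ker\cL_g$. By Lemma \ref{exist} the kernel is not trivial, so it is
spanned by $\rho_0(g)$, and taking traces gives $\tr\rho_0(g)=1$. In particular
$\rho_0(g)\notin\Ran\cL_g$, which excludes a Jordan block at zero. For real $g$
the kernel contains a state, which can only be $\rho_0(g)$. This proves a).

The expansion in b) is the Neumann series of (\ref{resolvent}), which converges
because $g\cR$ has spectral radius less than one. Finally, (\ref{defN}) and
(\ref{defR}) give
\[
\cR\rho_{j-1}=-SV\rho_{j-1}+TVSV\rho_{j-1}-\Phi_D^{-1}FN\rho_{j-1},
\]
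where $N\rho_{j-1}$ is the sum of the first two terms. With $V=-i[H,\cdot\,]$,
these three terms are (\ref{rec1}), (\ref{rec2}) and (\ref{rec3}).
\end{proof}

\subsection{Exceptional couplings}

Theorem \ref{main} leaves out finitely many non zero values of $g$. None of them
can be added.

\begin{prop}\label{sharp}
Assume {\bf Spec} and {\bf Coup}, and let $g\in\C\setminus\{0\}$. Then
\[
\Ker(\un-g\cR)=\{\rho\in\Ker\cL_g\,:\,\tr\rho=0\}.
\]
Consequently, zero is an algebraically simple eigenvalue of $\cL_g$ if and only if
$1/g\notin\sigma(\cR)$. For real $g\neq0$, we have
$\dim\Ker\cL_g=1+\dim\Ker(\un-g\cR)$.
\end{prop}

\begin{proof}
The inclusion $\supset$ follows from (\ref{identity}). For the converse we use
\[
F\cR=0,\qquad QV\cR=F,\qquad \cL_0\cR=-(\un-Q)V .
\]
The first identity holds because $F\Phi_D^{-1}F=F$. For the second, Lemma
\ref{algebra} gives $QV\cR=QVN=(Q-P)VSV-QVSV$. The third follows from
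(\ref{defS}), since $T$ and $\Phi_D^{-1}$ take values in $\Ker\cL_0$. Now if
$\rho=g\cR\rho$, then $\tr\rho=0$, and these identities yield in turn $F\rho=0$,
$QV\rho=0$ and $\cL_0\rho=-gV\rho$.

If zero is algebraically simple, then $\Ran\cL_g$ is the whole hyperplane of
traceless operators and meets $\Ker\cL_g$ trivially, so $1/g\notin\sigma(\cR)$.
The reverse implication is Theorem \ref{main}. For real $g$, the trace does not
vanish identically on $\Ker\cL_g$ by Lemma \ref{exist}, which gives the dimension.
\end{proof}

\section{Example on $\C^2\otimes\C^2\otimes\C$}

Exceptional couplings can be real. Take $\cH_A=\cH_C=\C^2$ and $\cH_B=\C$ and,
with $\sigma_x,\sigma_y,\sigma_z$ the Pauli matrices,
\[
\tau_A=\tfrac12\un_A,\qquad H_A=0,\qquad H_B=0,\qquad H_C=\sigma_z,\qquad
H=\sigma_x\otimes\sigma_x-\un_A\otimes\sigma_z .
\]
Since $H_C$ has simple spectrum, {\bf Spec} holds. Using
$\cL_0(\sigma_x\otimes X)=\sigma_x\otimes(-i[\sigma_z,X]-\gamma_AX)$, we find
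\[
[H,\widehat{\sigma_z}]=-i\,\sigma_x\otimes\sigma_y,\qquad
S(\sigma_x\otimes\sigma_y)
=\frac{\sigma_x\otimes(2\sigma_x-\gamma_A\sigma_y)}{\gamma_A^2+4},\qquad
\Phi_D(\sigma_z)=-\frac{4\gamma_A}{\gamma_A^2+4}\,\sigma_z ,
\]
while $\Phi_D(\un_C)=0$. So {\bf Coup} holds, with
$\rho_0=\frac14\un_A\otimes\un_C$. As $V\rho_0=0$, we have $\rho_0(g)=\rho_0$, and
this is the only invariant state for all but finitely many real $g$.

At $g=1$, however, the total Hamiltonian is $\sigma_x\otimes\sigma_x$, and the
traceless operator $\un_A\otimes\sigma_x$ is invariant too. By Proposition
\ref{sharp}, $1\in\sigma(\cR)$. The spectrum of $\cR$ thus detects a loss of
uniqueness that leaves no singularity in $\rho_0(g)$.

\end{document}
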